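\documentclass[10pt,a4paper]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber \\}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\begin{center}
{\bf\Large Off-shell ${\cal N}=8$ spin Calogero models
\vspace{0.2cm}

from indecomposable multiplets and symmetric spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
\noindent We construct off-shell indecomposable ${\cal N}=8$, $d=1$ multiplets in which any number of multiplets ${\bf (1,8,7)}$ is deformed by any number of multiplets ${\bf (8,8,0)}$. The deformation is specified by constant two-forms $\Omega^A$. We prove that the free action with metric $g_{AB}$ has a polynomial invariant extension if and only if $g_{AB}\,\Omega^A\wedge\Omega^B=0$, and we give the extension in closed form. For gauged models with adjoint dynamical fields and moment-map couplings, this condition selects exactly the compact symmetric pairs. The space $\mathbb{CP}^n$ gives, for every $n$, an $n$-particle spin Calogero model with off-shell ${\cal N}=8$ supersymmetry and with ${\rm OSp}(8|2)$ symmetry, which we establish at the quantum level. The two known one-particle models are the simplest members of the family. Their Lagrangians turn out to be related by a change of variables already off shell.
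\end{abstract}

\section{Introduction}

Supersymmetric spin Calogero systems with ${\cal N}=4$ were obtained in \cite{FIL0812} by gauging a matrix model of dynamical and semi-dynamical multiplets. An ${\cal N}=8$ model of this type, with a single particle, was found in \cite{FI2402}, and its ${\rm OSp}(8|2)$ symmetry was recognized in \cite{KhKN2408}. Ivanov and Sidorov \cite{IS2512} explained its off-shell structure: the constraints of one multiplet ${\bf (1,8,7)}$ are deformed by a bilinear in two multiplets ${\bf (8,8,0)}$. They found two versions of the deformation, built the component actions and showed that these agree on shell. They also asked whether the constraints have a matrix generalization leading to ${\cal N}=8$ spin Calogero models.

The closest later work is \cite{FIS2607}, where this programme was carried out for ${\cal N}=4$, with the superfield Lagrangian $\tr X^2+\sigma\,(\tr X)^2$ and arbitrary $\sigma$. For ${\cal N}=8$ there is the matrix model of \cite{FI1810}, which has no semi-dynamical multiplets. In the on-shell Hamiltonian approach, Calogero and Euler--Calogero--Moser models are known for any even ${\cal N}$ \cite{KLS1804,KLS1812}. In the same approach, bosonic variables carrying the $R$-symmetry were included in systems with one radial coordinate \cite{KN2504} and in two-particle systems \cite{KS2607}.

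Here we answer the question of \cite{IS2512} by solving a more general problem. We deform an arbitrary set of multiplets ${\bf (1,8,7)}$, labelled by $A$, by an arbitrary set of multiplets ${\bf (8,8,0)}$ of either version, labelled by $a$. The deformed multiplet exists off shell for all constants $\Omega^A_{ab}=-\,\Omega^A_{ba}$. Our main result is that the free action with metric $g_{AB}$ extends to a polynomial invariant of this multiplet if and only if
\bea
    g_{AB}\,\Omega^A_{[ab}\,\Omega^B_{cd]}=0\,.\label{main}
\eea
This condition is empty for the two multiplets ${\bf (8,8,0)}$ used in \cite{FI2402,IS2512}, but it is restrictive for matrix models. In the ${\rm U}(n)$ case with $n\geq2$ it fixes $\sigma=1$, so the most obvious kinetic term $\tr\dot X^2$ is ruled out.

The role of \eqref{main} resembles that of the fundamental identity of Gaiotto and Witten \cite{GW}, which relates ${\cal N}=4$ Chern--Simons theories to Lie superalgebras. The relation between an identity of the form \eqref{main} and symmetric spaces is classical \cite{Helgason} and is familiar from free fermions in two dimensions \cite{GNO}. What is new here is that it is the criterion for ${\cal N}=8$, $d=1$ supersymmetry.

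Section \ref{irr} fixes the notation for the irreducible multiplets. In Section \ref{ind} we define the indecomposable multiplets, construct their action, prove the criterion \eqref{main} and compare the two versions of \cite{IS2512}. Gauged models are treated in Section \ref{gauged}. In Section \ref{onshell} we pass on shell and derive the quantum superconformal algebra. The spin Calogero model is presented in Section \ref{cal}, and Section \ref{con} contains a summary and open problems. The algebraic identities we need are proved in Appendix \ref{App}.

\section{Multiplets ${\bf (1,8,7)}$ and ${\bf (8,8,0)}$}\label{irr}

We use real Grassmann coordinates $\theta_i$, $i=1,\ldots,8$, and the covariant derivatives
\bea
    D_i=\frac{\partial}{\partial\theta_i}-i\,\theta_i\,\partial_t\,,\qquad \{D_i,D_j\}=-\,2i\,\delta_{ij}\,\partial_t\,.\label{alg}
\eea
A superfield and its lowest component are denoted by the same letter. On components, $D_i$ acts as an odd derivation from the left, and supersymmetry is $\delta=-\,\epsilon_iD_i$. Conversely, fields $\phi$ carrying a representation of the algebra \eqref{alg} define superfields $\exp(\theta_iD_i)\,\phi$.

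Throughout, $u$ is an arbitrary unit vector of $\mathbb{R}^8$, and a subscript $u$ means contraction with it: $D_u=u_iD_i$, $J_{uj}=u_iJ_{ij}$, and so on. There is never a sum over $u$. The algebra \eqref{alg} is equivalent to $D_u^2=-\,i\partial_t$ for all $u$.

Let $\gamma_i$ be real symmetric $16\times16$ matrices which exchange the two chiral spinors of ${\rm SO}(8)$ and obey $\gamma_i\gamma_j=\delta_{ij}+\gamma_{ij}$, with $\gamma_{ij}=-\,\gamma_{ji}$. The multiplet ${\bf (8,8,0)}$ \cite{ABC,ILS1807} consists of a real bosonic chiral spinor $z$ and a real fermionic spinor $\chi$ of the opposite chirality:
\bea
    D_i z=i\,\gamma_i\chi\,,\qquad D_i\chi=-\,\gamma_i\dot z\,.\label{880}
\eea

For the multiplet ${\bf (1,8,7)}$ \cite{ABC,KRT} we fix seven real antisymmetric $8\times8$ matrices $I^m$ with
\bea
    I^mI^n+I^nI^m=-\,2\,\delta^{mn},\qquad m,n=1,\ldots,7\,.\label{Cl}
\eea
The vectors $u,I^1u,\ldots,I^7u$ form an orthonormal basis, so that
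\bea
    I^m_{uj}\,I^n_{uj}=\delta^{mn},\qquad I^m_{uj}\,I^m_{ul}=\delta_{jl}-u_ju_l\,.\label{compl}
\eea
Antisymmetric matrices decompose as ${\bf 28}={\bf 7}\oplus{\bf 21}$. The first summand is spanned by $I^m$. The second is spanned by $I^mI^n$, $m<n$, which generate a subgroup ${\rm Spin}(7)$. The multiplet is described by a real superfield $x$ for which $D_{[i}D_{j]}x$ has no component in ${\bf 21}$. For $I^m_{n8}=\delta_{mn}$ and $I^m_{nk}=-\,c_{mnk}$, with $c_{mnk}$ the octonionic structure constants, this is the constraint of \cite{IS2512}.

Under this ${\rm Spin}(7)$, one chiral spinor remains irreducible and the other splits as ${\bf 7}\oplus{\bf 1}$. Under ${\rm SU}(4)$ they become ${\bf 4}\oplus\bar{\bf 4}$ and ${\bf 6}\oplus{\bf 1}\oplus{\bf 1}$. Thus the two chiralities of $z$ give the multiplets ${\bf (8,8,0)}$ used in versions I and II of \cite{IS2512}.

\section{Indecomposable multiplets}\label{ind}

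Consider real superfields $x^A$, $A=1,\ldots,n_1$, and multiplets $(z^a,\chi^a)$, $a=1,\ldots,n_2$. Each $z^a$ may have either chirality. Let $\Omega^A_{ab}$ be real constants, antisymmetric in $a,b$ and vanishing when $z^a$ and $z^b$ have opposite chiralities. We collect all $z^a_\alpha$ into one column $z$, on which $\Omega^A$ and $\gamma_i$ act as commuting matrices, and define
\bea
    J^A_{ij}=\frac12\,z^T\Omega^A\gamma_{ij}\,z\,,\qquad \lambda^A_i=z^T\Omega^A\gamma_i\,\chi\,.\label{J}
\eea
The indecomposable multiplet is defined by \eqref{880} together with
\bea
    \left(D_{[i}D_{j]}\,x^A-i\,J^A_{ij}\right)\Big|_{\bf 21}=0\,.\label{constr}
\eea
This is the most general ${\rm Spin}(7)$ covariant deformation by a bilinear in $z$. Indeed, ${\bf 21}$ occurs once in ${\bf 8}\otimes{\bf 8}$ and once in $({\bf 7}\oplus{\bf 1})\otimes({\bf 7}\oplus{\bf 1})$, both times in the antisymmetric part, and it does not occur in ${\bf 8}\otimes({\bf 7}\oplus{\bf 1})$.

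For any $\Omega^A$, the solution of \eqref{constr} contains, besides $z$ and $\chi$, the unconstrained fields $x^A$, $\psi^A_i$ and $F^A_m$. Suppressing the index $A$ and writing $F_{ij}=F_mI^m_{ij}$, they transform as
\bea
    D_ix=i\,\psi_i\,,\qquad D_i\psi_j=-\,\delta_{ij}\,\dot x+J_{ij}+F_{ij}\,,\qquad D_iF_m=-\,i\,I^m_{ij}\,{\cal E}_j\,,\qquad {\cal E}_j:=\dot\psi_j-\lambda_j\,.\label{tr}
\eea

To show this, note that the first two relations define $\psi_i$ and $F_m$ and restate \eqref{constr}. They give $D_u^2x=-\,i\dot x$. The matrix $\Omega^A\gamma_{ij}$ is symmetric and $\gamma_{uj}\gamma_u=u_j\gamma_u-\gamma_j$, so
\bea
    D_uJ_{uj}=i\left(u_j\lambda_u-\lambda_j\right).\label{DJ}
\eea
The requirement $D_u^2\psi_j=-\,i\dot\psi_j$ is therefore equivalent to
\bea
    D_uF_{uj}=i\left(u_j{\cal E}_u-{\cal E}_j\right).\label{DF}
\eea
By \eqref{compl}, its unique solution is $D_uF_m=-\,iI^m_{uj}{\cal E}_j$. This is linear in $u$ and gives the third relation in \eqref{tr}.

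It remains to check closure on $F_m$. The derivation $\Delta=D_u^2+i\partial_t$ commutes with $D_u$ and annihilates $x,\psi,z,\chi$. Hence $0=\Delta D_u\psi_j=I^m_{uj}\,\Delta F_m$, and so $\Delta F_m=0$. The algebra closes on all fields without equations of motion.

\subsection{Invariant action}\label{action}

Let $g_{AB}$ be a constant real symmetric matrix, which in this Section may be degenerate. A centered dot denotes contraction with it, and $\Omega_A=g_{AB}\Omega^B$. We call a Lagrangian invariant if its variations under all $D_i$ are total time derivatives. We call it polynomial if it is a polynomial, with constant coefficients, in the fields and their time derivatives. The free Lagrangian of the undeformed multiplets is
\bea
    {\cal L}_0=\frac12\,\dot x\cdot\dot x+\frac i2\,\psi_i\cdot\dot\psi_i+\frac12\,F_m\cdot F_m\,.\label{L0}
\eea

\medskip
\noindent{\bf Theorem.} {\it The multiplet \eqref{880}, \eqref{tr} admits a polynomial invariant Lagrangian which reduces to ${\cal L}_0$ at $z=\chi=0$ if and only if \eqref{main} holds. In that case
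\bea
    {\cal L}={\cal L}_0+z^TM\dot z-i\,\chi^TM\chi-i\,\psi_i\cdot\lambda_i-\frac1{16}\,J_{ij}\cdot J_{ij}\,,\qquad M=\omega+x^A\Omega_A\,,\label{L}
\eea
is invariant for every constant antisymmetric $\omega_{ab}$ that does not mix the chiralities.}
\medskip

We first prove sufficiency. Introduce the fermionic superfields
\bea
    \Lambda_i=\dot x\cdot\psi_i+\left(J_{ij}-F_{ij}\right)\cdot\psi_j+2\,z^TM\gamma_i\,\chi\,.\label{Lambda}
\eea
From \eqref{880}, \eqref{compl} and \eqref{tr}--\eqref{DF} we find
\bea
    D_u\left(\dot x\cdot\psi_u\right)&=&i\,\dot\psi_u\cdot\psi_u-\dot x\cdot\dot x\,,\nn
    D_u\left[\left(J_{uj}-F_{uj}\right)\cdot\psi_j\right]&=&i\,(\dot\psi_j-2\lambda_j)\cdot\psi_j-i\,(\dot\psi_u-2\lambda_u)\cdot\psi_u+J_{uj}\cdot J_{uj}-F_m\cdot F_m\,,\nn
    D_u\left(2\,z^TM\gamma_u\chi\right)&=&-\,2i\,\lambda_u\cdot\psi_u+2i\,\chi^TM\chi-2\,z^TM\dot z\,.
\eea
The terms with $\psi_u$ cancel in the sum, which equals
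\bea
    D_u\Lambda_u=-\,2{\cal L}+N_{uu}\,,\qquad N_{ik}:=J_{ij}\cdot J_{kj}-\frac18\,\delta_{ik}\,J_{jl}\cdot J_{jl}\,.\label{DLambda}
\eea
Applying $D_u$ once more, we obtain, for arbitrary $\Omega^A$,
\bea
    D_u{\cal L}=\frac i2\,\dot\Lambda_u+\frac12\,D_uN_{uu}\,.\label{DL}
\eea
In Appendix \ref{App} we show that the quartic polynomial $N_{ik}(z)$ vanishes identically if and only if \eqref{main} holds. This proves sufficiency.

The same computation expresses the action through ${\cal N}=8$ superfields. When \eqref{main} holds,
\bea
    D_{(i}\Lambda_{j)}=-\,2\,\delta_{ij}\,{\cal L}\,,\qquad S=-\,\frac1{16}\int dt\,D_i\Lambda_i\,.\label{ecto}
\eea
Up to normalization, $\Lambda_i$ and ${\cal L}$ are the components of a closed one-form in superspace, and so $S$ is independent of $\theta_i$. This is a $d=1$ instance of the superform action principle \cite{GGKS}.

\subsection{Necessity and uniqueness}\label{nec}

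We assign weight 2 to $x,\psi,F$ and weight 1 to $z,\chi$. We also assign the dimensions
\bea
    [x]=0\,,\qquad [\psi]=[z]=\tfrac12\,,\qquad [F]=[\chi]=[\partial_t]=1\,.
\eea
The operators $D_i$ preserve the weight and raise the dimension by $1/2$. Hence each homogeneous part of a polynomial invariant is itself invariant. Since ${\cal L}_0$ has weight 4 and dimension 2, it suffices to consider an invariant extension ${\cal L}'$ with this weight and dimension. We show that \eqref{main} holds and that ${\cal L}'$ equals \eqref{L} with $\omega=0$, up to a total derivative.

After integration by parts, the gradings allow only
\bea
    {\cal L}'-{\cal L}\big|_{\omega=0}=x^Ak_A+i\,\psi^A_j\,\nu_{Aj}^T\,\chi+F^A_m\,W_{Am}+U\,.\label{diff}
\eea
Here $\nu_{Aj}$, $W_{Am}$ and $U$ are homogeneous polynomials in $z$ of degrees 1, 2 and 4, while $k_A$ consists of terms $z\dot z$ and $\chi\chi$. By \eqref{DL}, the variation of \eqref{diff} under $D_u$ equals $-\frac12D_uN_{uu}$ up to a total derivative. Its variational derivative with respect to $F^A_m$ must therefore vanish. Omitting the index $A$ and putting $b_m=\partial W_m/\partial z$, $\gamma(v)=v_i\gamma_i$, $\nu(v)=v_j\nu_j$, this condition reads
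\bea
    \gamma(u)\,b_m=\nu(I^mu)\,.\label{b}
\eea

Take $u=I^mv$ with $v$ a unit vector. Then $\gamma(I^mv)\,b_m=-\,\nu(v)$ for each $m$ (no sum), so that
\bea
    b_n=C\,b_1\,,\qquad C=\gamma(I^nv)\,\gamma(I^1v)=-\,C^T,\qquad n=2,\ldots,7\,.
\eea
The Hessians ${\cal H}_m$ of $W_m$ thus satisfy ${\cal H}_n=C{\cal H}_1$. Both Hessians are symmetric, so ${\cal H}_1$ anticommutes with $C$.

Now $w=I^1v$ is an arbitrary unit vector, and the six vectors $I^nv$ span the orthogonal complement of $w$ and $I^1w$. So ${\cal H}_1$ anticommutes with $\gamma(w')\gamma(w)$ whenever $w'$ is orthogonal to $w$ and $I^1w$. Choose $w_1,w_2,w_3$ such that the six vectors $w_k$, $I^1w_k$ are orthonormal. Then ${\cal H}_1$ anticommutes with the three invertible matrices
\bea
    \gamma(w_1)\gamma(w_2)\,,\qquad \gamma(w_2)\gamma(w_3)\,,\qquad \gamma(w_1)\gamma(w_3)\,.
\eea
The third is the product of the first two, so it also commutes with ${\cal H}_1$. Therefore ${\cal H}_1=0$, and all $W_m$ vanish. Equation \eqref{b} gives $\nu_j=0$, and the variational derivative with respect to $\psi$ then gives $k=0$.

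We are left with the condition that $D_u\left(U+\frac12N_{uu}\right)$ is a total derivative. It contains no time derivatives, so it vanishes. By \eqref{880} this means $U=-\frac12N_{uu}$ for every unit vector $u$. Since $N_{ik}$ is traceless, summation over a basis gives $U=0$, and hence $N_{ik}=0$. This completes the proof of the Theorem.

For positive definite $g_{AB}$ the solutions of \eqref{main} have a simple description. The condition is the first Bianchi identity for
\bea
    {\cal R}_{abcd}=g_{AB}\,\Omega^A_{ab}\,\Omega^B_{cd}\,.\label{R}
\eea
So ${\cal R}$ is an algebraic curvature tensor which is non-negative as a quadratic form on bivectors. Conversely, any such tensor is a sum of squares \eqref{R} and defines a model with all $z^a$ of one chirality.

\subsubsection{Remark}

The undeformed multiplet also has a cubic invariant \cite{KRT}. Its polarization is
\bea
    {\cal L}_d=d_{ABC}\left[x^A\left(\frac12\,\dot x^B\dot x^C+\frac i2\,\psi^B_i\dot\psi^C_i+\frac12\,F^B_mF^C_m\right)+\frac i4\,F^A_{ij}\,\psi^B_i\psi^C_j\right],
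\eea
with $d_{ABC}$ totally symmetric. It was observed in \cite{IS2512} that the one-particle cubic invariant cannot be deformed in version I. In general, {\it ${\cal L}_d$ has a polynomial invariant extension if and only if $d_{ABC}\,\Omega^C=0$.}

If this condition holds, the deformation drops out of $D_i{\cal L}_d$. Conversely, let ${\cal L}'$ be an invariant extension, which we may take to have weight 6 and dimension 2. The operator $\partial/\partial x^C$ commutes with $D_i$ and $\partial_t$. Hence $\partial{\cal L}'/\partial x^C$ is an invariant extension of \eqref{L0} with $g_{AB}=d_{ABC}$. By the uniqueness just proved it has no term $Fzz$, so ${\cal L}'$ has no term $xFzz$.

Write the $\psi\psi zz$ terms of ${\cal L}'$ as $i\psi^A_i\psi^B_j\,(T_{AB})_{ij}$, with $T_{AB}^T=-\,T_{BA}$. The terms $F\psi zz$ in $D_u{\cal L}'$ cancel only if
\bea
    4\,I^m\,T_{AB}+d_{ABC}\,J^CI^m=0\qquad\mbox{for each }m\,.
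\eea
Thus $I^m(d_{ABC}J^C)I^m$ does not depend on $m$, and $d_{ABC}J^C$ commutes with all $I^mI^n$. Since $I^1\cdots I^7=\pm1$, it commutes with all $I^m$ as well, and hence with the whole of $so(8)$. Being antisymmetric, it vanishes, which gives $d_{ABC}\,\Omega^C=0$.

\subsection{Versions I and II}\label{versions}

For a single multiplet ${\bf (1,8,7)}$ with $g\neq0$, the condition \eqref{main} reads $\Omega\wedge\Omega=0$. A nonzero $\Omega$ must then have rank two. So exactly two multiplets ${\bf (8,8,0)}$, of equal chirality, enter the constraint, with $\Omega_{ab}\propto\varepsilon_{ab}$. These are versions I and II of \cite{IS2512}, which are therefore the only possibilities for $n_1=1$. Our $F_m$ are the auxiliary fields $C$, $A^{IJ}$ of that paper minus their on-shell values, which are bilinear in $z$.

In terms of $F_m$, the Lagrangian \eqref{L} does not contain the matrices $I^m$. Let $O={\rm diag}(1,\ldots,1,-1)$ and put
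\bea
    z'=\gamma_8z\,,\qquad \chi'=-\,\gamma_8\chi\,,\qquad \psi'_i=O_{ij}\psi_j\,,\qquad x'=x\,,\qquad F'_m=F_m\,.\label{refl}
\eea
This reverses all chiralities. From $\gamma_8\gamma_i\gamma_8=-\,O_{ij}\gamma_j$ we get $\lambda'=O\lambda$ and $J'=OJO$, so every term of \eqref{L} keeps its form. Hence {\it the off-shell Lagrangians of versions I and II are related by an invertible polynomial change of variables}, with no use of the equations of motion. This strengthens the on-shell equivalence found in \cite{IS2512}.

The versions differ only in their off-shell transformations. With $D'_i=O_{ij}D_j$, the primed fields obey \eqref{880} and \eqref{tr} with $I^m$ replaced by $OI^mO$. These matrices multiply only $F_m$ and ${\cal E}_j$, which vanish on shell.

\section{Gauged models}\label{gauged}

From now on $g_{AB}$ is positive definite. Let a compact group $G$ act linearly on the indices $A$ and $a$, preserving $g$, $\Omega$, $\omega$ and the chiralities. As in the ${\cal N}=4$ case \cite{DI0605,FIL0812}, we gauge it by a multiplet without propagating fields. Its covariant derivatives obey $\{\nabla_i,\nabla_j\}=-\,2i\delta_{ij}\nabla_t$, and in the Wess--Zumino gauge
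\bea
    \nabla_i=\frac{\partial}{\partial\theta_i}-i\,\theta_i\nabla_t\,,\qquad \nabla_t=\partial_t+i{\cal A}(t)\,,\qquad [\nabla_i,\nabla_t]=0\,.
\eea
We replace $D_i,\partial_t$ by $\nabla_i,\nabla_t$ in \eqref{880}, \eqref{constr}, \eqref{tr}, \eqref{L} and \eqref{Lambda}. The field ${\cal A}$ is inert under the resulting supersymmetry, which closes on time translations up to a gauge transformation.

The derivations of \eqref{tr} and \eqref{DL} are unchanged, because $\nabla_t$ obeys the Leibniz rule, commutes with $\nabla_i$ and reduces to $\partial_t$ on the gauge invariant $\Lambda_i$. So \eqref{main} is again sufficient. It is also necessary, as one sees by setting ${\cal A}=0$. A Fayet--Iliopoulos term, linear in the abelian part of ${\cal A}$, can be added freely.

\subsection{Symmetric spaces}

Let $x$ take values in the Lie algebra $\mathfrak g$ of $G$. Let the $z_\alpha$, all of one chirality, take values in an orthogonal representation $\mathfrak p$. We denote both invariant scalar products by $(\,,)$ and choose the moment-map coupling
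\bea
    \Omega(v,w)=\kappa\,[v,w]\,,\qquad\mbox{where}\quad \left(\xi,[v,w]\right):=\left(\xi v,w\right),\qquad \xi\in\mathfrak g\,,\quad v,w\in\mathfrak p\,,\quad\kappa\neq0\,.
\eea
Together with $[\xi,v]:=\xi v$, this defines an antisymmetric bracket on $\mathfrak g\oplus\mathfrak p$. By $G$-invariance, the Jacobi identity holds whenever at least one argument lies in $\mathfrak g$. Furthermore,
\bea
    {\cal R}(v_1,v_2,v_3,v_4)=\kappa^2\left([[v_1,v_2],v_3],v_4\right),
\eea
so \eqref{main} is precisely the Jacobi identity for three elements of $\mathfrak p$.

We conclude that {\it the ${\cal N}=8$ action exists if and only if $\mathfrak g\oplus\mathfrak p$ is a Lie algebra.} This algebra is $\mathbb Z_2$-graded and has a positive invariant scalar product. Such pairs are given by Cartan's classification of compact symmetric spaces \cite{Helgason}, up to summands on which the coupling vanishes. For $\omega=0$, using \eqref{V}, the off-shell Lagrangian is
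\bea
    {\cal L}&=&\frac12\,(\nabla_tx,\nabla_tx)+\frac i2\,(\psi_i,\nabla_t\psi_i)+\frac12\,(F_m,F_m)+\kappa\,\big(x,[z_\alpha,\nabla_tz_\alpha]-i\,[\chi_{\dot\alpha},\chi_{\dot\alpha}]\big)\nn
    &&-\,i\kappa\,(\gamma_i)_{\alpha\dot\alpha}\big(\psi_i,[z_\alpha,\chi_{\dot\alpha}]\big)-\frac{\kappa^2}4\,\big([z_\alpha,z_\beta],[z_\alpha,z_\beta]\big)\,.
\eea

Here $M(x)$ is proportional to the action of $x$ on $\mathfrak p$. It is invertible exactly when the centralizer of $x$ lies in $\mathfrak g$, and this happens for generic $x$ if and only if $\mathfrak g$ and $\mathfrak g\oplus\mathfrak p$ have equal rank. In that case all the $z$'s are semi-dynamical. Examples are ${\rm SU}(n+1)/{\rm U}(n)$, ${\rm SO}(2n+1)/{\rm SO}(2n)$, ${\rm Sp}(n)/{\rm U}(n)$ and $F_4/{\rm Spin}(9)$.

\section{Passing on shell}\label{onshell}

We return to the general Lagrangian \eqref{L}, assume \eqref{main} and choose $g_{AB}=\delta_{AB}$. We work on a contractible domain of the variables $x^A$ on which $M$ is invertible. The auxiliary fields are
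\bea
    F^A_m=0\,,\qquad \chi=-\,\frac12\,M^{-1}\Omega_A\gamma_j\,z\,\psi^A_j\,.
\eea
After their elimination, the Lagrangian is equivalent to $\pi\cdot\dot x+z^TM\dot z+\frac i2\,\psi_i\cdot\dot\psi_i-H$, where
\bea
    H=\frac12\,\pi\cdot\pi+\frac1{16}\,J_{ij}\cdot J_{ij}-\frac i8\,[\psi^A_j,\psi^B_l]\;z^T\Omega_AM^{-1}\Omega_B\,\gamma_j\gamma_l\,z\,.\label{H}
\eea
The bosonic equations of motion are
\bea
    \dot x=\frac{\partial H}{\partial\pi}\,,\qquad 2M\dot z+\dot x^A\Omega_Az=\frac{\partial H}{\partial z}\,,\qquad \dot\pi_A=z^T\Omega_A\dot z-\frac{\partial H}{\partial x^A}\,.
\eea
From them we read off the bracket of functions of $x,\pi,z$:
\bea
    \{f,h\}_{\rm DB}=\frac{\partial f}{\partial x}\cdot\frac{\partial h}{\partial\pi}-\frac{\partial f}{\partial\pi}\cdot\frac{\partial h}{\partial x}+\frac12\,(\tilde\partial f)^TM^{-1}\,\tilde\partial h\,,\qquad \tilde\partial=\frac{\partial}{\partial z}-\Omega_Az\,\frac{\partial}{\partial\pi_A}\,.\label{DB}
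\eea

To quantize, write $M=\frac12\,e^T\Sigma\,e$, with $\Sigma_{ab}$ a constant symplectic matrix and $e(x)$ a smooth matrix preserving the chiralities. Canonical variables are $x^A$ and
\bea
    y=e\,z\,,\qquad p_A=\pi_A-\frac12\,y^T\Sigma\,(\partial_Ae)\,e^{-1}y\,,
\eea
and we impose
\bea
    [x^A,p_B]=i\,\delta^A_B\,,\qquad [y^a_\alpha,y^b_\beta]=i\,(\Sigma^{-1})^{ab}\,\delta_{\alpha\beta}\,,\qquad \{\psi^A_i,\psi^B_j\}=\delta^{AB}\delta_{ij}\,.
\eea
Consider functions of the form $\xi^A(x)\,p_A+f(x,y)$ with $f$ at most quadratic in $y$. For them, Weyl ordering turns $i\{\,,\}_{\rm DB}$ into the commutator exactly. The quantities $z$, $\pi_A$, $J^A_{ij}$ and the last $z$-bilinear in \eqref{H} belong to this class, and we take them Weyl ordered. Their products in \eqref{H} are understood as operator products.

\subsection{Supercharges}

The operators
\bea
    Q_i=\pi\cdot\psi_i-J_{ij}\cdot\psi_j\qquad\mbox{satisfy}\qquad \{Q_i,Q_j\}=2\,\delta_{ij}\,H\,.\label{Q}
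\eea
Indeed, $Q_u=\psi^A_jP_{Aj}$ with $P_{Aj}=u_j\pi_A-J^A_{uj}$. Since $u_jJ^A_{uj}=0$, we have
\bea
    Q_u^2=\frac12\,\pi\cdot\pi+\frac12\,J_{uj}\cdot J_{uj}+\frac14\,[\psi^A_j,\psi^B_l]\,[P_{Aj},P_{Bl}]\,.\label{Q2}
\eea
From $\tilde\partial P_{Aj}=-\,\Omega_A\gamma_u\gamma_jz$ and \eqref{DB} we get
\bea
    [P_{Aj},P_{Bl}]=-\,\frac i2\,z^T\Omega_AM^{-1}\Omega_B\,\gamma_j\gamma_l\,z\,,
\eea
which reproduces the last term of \eqref{H}.

The Weyl symbol of the operator $J_{uj}\cdot J_{uj}$ is the classical expression plus a double contraction. The classical expression does not depend on $u$, because $N_{ik}=0$. The double contraction is proportional to the trace of $\Omega_AM^{-1}\Omega_AM^{-1}\gamma_{uj}\gamma_{uj}$, and $\gamma_{uj}\gamma_{uj}=-\,7$. So the operator $J_{uj}\cdot J_{uj}$ is independent of $u$ and equals $\frac18J_{ij}\cdot J_{ij}$. Hence $Q_u^2=H$ for all $u$, which is \eqref{Q}.

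\subsection{Superconformal symmetry}

Let $\omega=0$, and define
\bea
    S_i=x\cdot\psi_i\,,\qquad K=\frac12\,x\cdot x\,,\qquad {\cal D}=\frac12\left(x\cdot\pi+\pi\cdot x\right),\qquad R_{ij}=x\cdot J_{ij}+\frac i2\,[\psi^A_i,\psi^A_j]\,.
\eea
The anticommutators of the fermions and $[x^A,\pi_B]=i\delta^A_B$ give
\bea
    \{S_i,S_j\}=2\,\delta_{ij}K\,,\qquad \{Q_i,S_j\}=\delta_{ij}\,{\cal D}-R_{ij}\,.\label{QS}
\eea
For $\omega=0$ we have $\tilde\partial(x\cdot\pi)=-\,Mz$ and $\tilde\partial(x\cdot J_{ij})=M\gamma_{ij}z$. Then \eqref{DB} yields
\bea
    &&[{\cal D},x]=-\,ix\,,\qquad [{\cal D},\pi]=i\pi\,,\qquad [{\cal D},z]=\frac i2\,z\,,\qquad [R_{ij},x]=[R_{ij},\pi]=0\,,\nn
    &&[R_{ij},z]=-\,\frac i2\,\gamma_{ij}z\,,\qquad [R_{ij},\psi_k]=i\left(\delta_{jk}\psi_i-\delta_{ik}\psi_j\right).
\eea
Thus $Q_i$ and $S_i$ are vectors under the rotations generated by $R_{ij}$, and $[{\cal D},Q_i]=iQ_i$, $[{\cal D},S_i]=-\,iS_i$. All remaining commutators follow from \eqref{Q} and \eqref{QS} by the Jacobi identity; for instance, $[K,Q_i]=iS_i$ and $[H,S_i]=-\,iQ_i$. The resulting superalgebra is $osp(8|2)$. For $n_1=1$ this is the symmetry found in \cite{KhKN2408}.

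In a gauged model, ${\cal A}$ imposes the Gauss constraints. Their bosonic parts belong to the class of functions described above, and their fermionic parts are bilinear. They therefore rotate the operators $x$, $\pi$, $J$ and $\psi$ as in the classical theory, and commute with all generators of $osp(8|2)$. The superalgebra thus acts on the physical states.

\section{Spin Calogero model}\label{cal}

Let $x$ be a Hermitian $n\times n$ matrix and let $z_\alpha\in\mathbb C^n$, with $G={\rm U}(n)$. We take
\bea
    &&x\cdot x'=\tr(xx')+\sigma\,\tr x\,\tr x'\,,\qquad \Omega=\kappa\,Y\,,\qquad \omega=\tr Y\,,\nn
    &&Y(v,w)=\frac i2\left(wv^\dagger-vw^\dagger\right),\qquad v,w\in\mathbb C^n.
\eea
The constraint \eqref{constr} becomes the matrix equation
\bea
    \left(\nabla_{[i}\nabla_{j]}\,x-\frac\kappa2\,(\gamma_{ij})_{\alpha\beta}\,z_\alpha z^\dagger_\beta\right)\Big|_{\bf 21}=0\,.
\eea
The entries of $Y$ are the two-forms $Y_{rs}=\frac i2\,d\bar v_s\wedge dv_r$, so $\tr(Y\wedge Y)=-\tr Y\wedge\tr Y$. Therefore
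\bea
    g_{AB}\,\Omega^A\wedge\Omega^B=\kappa^2\left(\sigma-1\right)\tr Y\wedge\tr Y\,.
\eea
The four-form on the right is nonzero for $n\geq2$. So, {\it for $n\geq2$ and $\kappa\neq0$, the ${\cal N}=8$ action exists exactly for $\sigma=1$.} This metric is induced by the embedding $x\mapsto{\rm diag}(x,-\tr x)$ into $su(n+1)$ and corresponds to $\mathbb{CP}^n$.

We set $\sigma=1$ and introduce
\bea
    \mu=1+\kappa\left(x+\tr x\right),\qquad \rho=\left(\psi_i+\tr\psi_i\right)\gamma_i\,z\,,
\eea
where numbers stand for multiples of the unit matrix. With a Fayet--Iliopoulos constant $c$, the off-shell Lagrangian \eqref{L} is
\bea
    {\cal L}&=&\frac12\,\nabla_tx\cdot\nabla_tx+\frac i2\,\psi_i\cdot\nabla_t\psi_i+\frac12\,F_m\cdot F_m+\frac i2\left(z^\dagger\mu\,\nabla_tz-\nabla_tz^\dagger\mu\,z\right)\nn
    &&+\,\chi^\dagger\mu\,\chi+\frac\kappa2\left(\rho^\dagger\chi+\chi^\dagger\rho\right)-V+c\,\tr{\cal A}\,.\label{Lmatrix}
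\eea
The potential follows from \eqref{V}:
\bea
    V=\frac{\kappa^2}8\sum_{r,s=1}^n\Big[(z_r\bar z_r)(z_s\bar z_s)+|(z_r\bar z_s)|^2-2\,|(z_rz_s)|^2\Big]\,.\label{Vmatrix}
\eea
Here parentheses denote the sum over the spinor index, as in $(z_r\bar z_s)=z_{r\alpha}\bar z_{s\alpha}$.

\subsection{Reduced Hamiltonian}

Variation of \eqref{Lmatrix} with respect to ${\cal A}$ gives the Gauss law
\bea
    i\,[x,\nabla_tx]=\frac12\,\{\mu,\,z_\alpha z^\dagger_\alpha\}-\psi_i\psi_i-c\,.\label{Gauss}
\eea
In the domain $\mu>0$ we choose the gauge $x={\rm diag}(x_1,\ldots,x_n)$, with distinct eigenvalues, and put
\bea
    y_r=\sqrt{\mu_r}\,z_r\,,\qquad \mu_r=1+\kappa\Big(x_r+\sum_sx_s\Big).
\eea
The kinetic term of the spin variables becomes $\frac i2\sum_r[(\bar y_r\dot y_r)-(\dot{\bar y}_ry_r)]$, so they are canonical. The diagonal part of \eqref{Gauss} gives the constraints
\bea
    (y_r\bar y_r)-(\psi_i\psi_i)_{rr}=c\,,\qquad r=1,\ldots,n\,.
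\eea
The off-diagonal part determines $(\nabla_tx)_{rs}$. After elimination of $F_m$ and $\chi$, the classical Hamiltonian is
\bea
    H&=&\frac12\sum_rp_r^2-\frac{\left(\sum_rp_r\right)^2}{2(n+1)}+\sum_{r<s}\frac{T_{rs}T_{sr}}{(x_r-x_s)^2}+V+\frac{\kappa^2}4\,\rho^\dagger\mu^{-1}\rho\,,\nn
    T_{rs}&=&\frac{\mu_r+\mu_s}{2\sqrt{\mu_r\mu_s}}\,(y_r\bar y_s)-(\psi_i\psi_i)_{rs}\,.
\eea

To display its bosonic part, we introduce the ${\rm SO}(8)$ spins of the individual particles,
\bea
    \ell_r^{\alpha\beta}=i\left(y_{r\alpha}\bar y_{r\beta}-y_{r\beta}\bar y_{r\alpha}\right),\qquad \ell_r^{\alpha\beta}\ell_s^{\alpha\beta}=2\,|(y_r\bar y_s)|^2-2\,|(y_ry_s)|^2.
\eea
Using $(\mu_r+\mu_s)^2=4\mu_r\mu_s+\kappa^2(x_r-x_s)^2$, the potential \eqref{Vmatrix} and $(y_r\bar y_r)=c$, we obtain
\bea
    H_{\rm bos}&=&\frac12\sum_rp_r^2-\frac{\left(\sum_rp_r\right)^2}{2(n+1)}+\sum_{r<s}\frac{|(y_r\bar y_s)|^2}{(x_r-x_s)^2}\nn
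    &&+\,\frac{\kappa^2}8\sum_{\alpha,\beta}\bigg(\sum_r\frac{\ell_r^{\alpha\beta}}{\mu_r}\bigg)^2+\frac{\kappa^2c^2}4\sum_{r<s}\frac1{\mu_r\mu_s}\,.\label{Hbos}
\eea

The first line is the ${\rm U}(8)$-spin Calogero Hamiltonian of Gibbons and Hermsen \cite{GH}, up to the normalization of the free centre-of-mass motion. At $\kappa=0$ the multiplet is fully reducible, and \eqref{Lmatrix} is an off-shell ${\cal N}=8$ extension of exactly this system.

For $\kappa\neq0$ the multiplet is indecomposable. The shift $x\to x-1/[\kappa(n+1)]$ removes $\omega$, so by Section \ref{onshell} the model has ${\rm OSp}(8|2)$ symmetry. After this shift $\mu_r=\kappa\,(x_r-x_0)$, where $x_0=-\sum_sx_s$, and $\kappa$ drops out of \eqref{Hbos}. The Hamiltonian then describes $n+1$ particles of unit mass in their centre-of-mass frame: $n$ particles with spin and one spinless particle at $x_0$.

For $n=1$, in terms of the canonically normalized coordinate $q=\sqrt2\,x_1$, the potential is $\ell^{\alpha\beta}\ell^{\alpha\beta}/(16q^2)$. This agrees with the one-particle model of \cite{FI2402,KhKN2408,IS2512}.

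\section{Conclusions}\label{con}

We have extended the two indecomposable multiplets of \cite{IS2512} to the family \eqref{constr}, with arbitrary numbers of dynamical and semi-dynamical constituents. A polynomial invariant extension of the free action exists precisely when the tensor \eqref{R} satisfies the Bianchi identity, and it is given by \eqref{L} or \eqref{ecto}. Every compact symmetric pair yields a gauged model. The series $\mathbb{CP}^n$ gives the spin Calogero models \eqref{Lmatrix}, with off-shell ${\cal N}=8$ supersymmetry and ${\rm OSp}(8|2)$ symmetry for any number of particles.

Several questions remain open. We have not determined whether \eqref{Hbos} is integrable for $\kappa\neq0$. The quantum relations of Section \ref{onshell} are identities between differential operators, and a study of the spectrum would also require boundary conditions at $\det M=0$. Our necessity statements concern polynomial Lagrangians only. Finally, the action \eqref{ecto} is defined by a closed superform, and it would be useful to rewrite it as a Berezin integral over a suitable harmonic superspace.

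\appendix

\section{The quartic tensor $N_{ik}$}\label{App}

Here we prove that $N_{ik}(z)$, defined in \eqref{DLambda}, vanishes identically if and only if ${\cal R}_{[abcd]}=0$.

Any seven real antisymmetric $8\times8$ matrices obeying \eqref{Cl} satisfy the standard identity
\bea
    I^m_{ij}\,I^m_{kl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\Phi_{ijkl}\,,\label{Phi}
\eea
with $\Phi$ totally antisymmetric and nonzero. Indeed, the tensor $\Phi$ defined by \eqref{Phi} is antisymmetric in $i,j$ and in $k,l$, and by \eqref{compl} it is also antisymmetric in $i,k$. It cannot vanish, because the left-hand side has rank 7, rather than 28, as an operator on antisymmetric matrices.

As $j$ runs over an orthonormal basis of the complement of $u$, the matrices $\gamma_{uj}$ restricted to one chirality obey \eqref{Cl}. Moreover, the 28 matrices $\gamma_{ij}$, $i<j$, form an orthogonal basis of the antisymmetric matrices on a chiral spinor space. Hence
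\bea
    (\gamma_{uj})_{\alpha\beta}(\gamma_{uj})_{\gamma\delta}&=&\delta_{\alpha\gamma}\delta_{\beta\delta}-\delta_{\alpha\delta}\delta_{\beta\gamma}+\Phi^u_{\alpha\beta\gamma\delta}\,,\nn
    (\gamma_{ij})_{\alpha\beta}(\gamma_{ij})_{\gamma\delta}&=&8\left(\delta_{\alpha\gamma}\delta_{\beta\delta}-\delta_{\alpha\delta}\delta_{\beta\gamma}\right),
\eea
where $\Phi^u$ is a nonzero four-form.

Suppose first that all $z^a$ have the same chirality. These identities give
\bea
    \frac1{16}\,J_{ij}\cdot J_{ij}=\frac14\,{\cal R}_{abcd}\,z^a_\alpha z^b_\beta z^c_\alpha z^d_\beta\,,\qquad N_{uu}=\frac14\,{\cal R}_{[abcd]}\,\Phi^u_{\alpha\beta\gamma\delta}\,z^a_\alpha z^b_\beta z^c_\gamma z^d_\delta\,.\label{V}
\eea
So ${\cal R}_{[abcd]}=0$ implies $N_{ik}=0$. Conversely, if some component ${\cal R}_{[abcd]}$ is nonzero, keep only the four corresponding spinors and choose them so that $\Phi^u(z^a,z^b,z^c,z^d)\neq0$. Then $N_{uu}\neq0$.

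In general $J=J^++J^-$, according to chirality. Then $N_{ik}$ splits into parts of degrees $(4,0)$, $(0,4)$ and $(2,2)$ in the two kinds of spinors, and these must vanish separately. The first two parts have just been treated. The third is linear in the components ${\cal R}_{abcd}$ with $a,b$ of positive and $c,d$ of negative chirality. For these components ${\cal R}_{abcd}=3\,{\cal R}_{[abcd]}$, since $\Omega^A$ does not mix the chiralities. So the third part vanishes if \eqref{main} holds.

Conversely, keep only four such spinors. The third part is then $-{\cal R}_{abcd}$ times the traceless part of the anticommutator of the matrices $z^{aT}\gamma_{ij}z^b$ and $z^{cT}\gamma_{ij}z^d$. Matrices of either kind span $so(8)$, and the anticommutator of two elements of $so(8)$ is not always proportional to the unit matrix. Hence this part vanishes identically only if ${\cal R}_{abcd}=0$.

\end{document}
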